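\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{A distance formula for symplectic dual polar graphs and the decomposition of their standard module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bernard, Cramp\'e and Vinet showed that the adjacency matrix of a symplectic dual polar graph acts as a weighted subspace lattice on each eigenspace of an abelian group of automorphisms. A short proof is given. It rests on a formula expressing the distance in the graph as a distance in the subspace lattice plus a rank. The irreducible modules of the Terwilliger algebra, their multiplicities and their parameters follow without orthogonal polynomials. The argument holds for every prime power $q$.
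\end{abstract}

\section{Introduction}

The Terwilliger algebra $\T$ of a $Q$-polynomial distance-regular graph \cite{Ter92} describes the graph as seen from one vertex. A basic problem is to find the irreducible $\T$-modules that occur in the standard module, together with their multiplicities. For dual polar graphs, Stanton \cite{Sta81} decomposed the eigenspaces under a maximal parabolic subgroup in order to derive addition theorems for $q$-Krawtchouk polynomials. Worawannotai \cite{Wor} related $\T$ to $U_q(sl_2)$ and described each irreducible module in terms of its endpoint $r$, dual endpoint $t$ and diameter $d$.

Bernard, Cramp\'e and Vinet \cite{BCV} found the triples $(r,t,d)$ that occur, and their multiplicities, for the symplectic graphs $[C_D(q)]$ with $q$ prime. Their main theorem \cite[Theorem 7.1]{BCV} identifies each eigenspace of an abelian group $H$ of automorphisms with a weighted subspace lattice. Such weighted lattices have since been studied in \cite{GS,Ter22,BPV}. Terwilliger \cite{Ter24} obtained, for all nonbipartite dual polar graphs, the analogous description of one submodule, the nucleus. In the symplectic case this is the space of $H$-invariant vectors. We know of no second proof covering all the eigenspaces.

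The proof in \cite{BCV} constructs eigenvectors from cosets in $GL(D,q)$ and matches them with subspaces through four lemmas on normal forms. An appendix then computes the matrix elements as double character sums, and $t$ is found from the recurrence relation of the dual $q$-Krawtchouk polynomials.

We keep from \cite{BCV} the idea of diagonalizing $H$ and replace these steps. One formula for the distance (Lemma \ref{lem:dist}) gives the orbits of $H$, their stabilizers and the edges of the graph. An eigenvector of $H$ is determined by its value at one vertex of each orbit, so the theorem reduces to a sum over the neighbours of that vertex. The parameter $t$ is read from a trace. Since we label the characters of $H$ by quadratic forms, the proof works for all prime powers $q$, a case left open in \cite{BCV}. The facts we quote are the standard parameters of the graph and the classification and enumeration of quadratic forms over $\Fq$, whose counterparts are also quoted in \cite{BCV}.

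Section \ref{s2} fixes the notation for $\T$, and Section \ref{s3} proves the distance formula. Section \ref{s4} describes the eigenspaces of $H$, and Section \ref{s5} recalls the decomposition of the subspace lattice. The main theorem and its consequences are in Section \ref{s6}.

\section{The Terwilliger algebra}
\label{s2}

Consider a distance-regular graph with vertex set $X$ and diameter $D\geq 1$, which is $Q$-polynomial for the ordering $E_0,\dots,E_D$ of its primitive idempotents. We regard the \textit{standard module} $V=\mathbb{C}^X$ as the space of functions on $X$, with its usual inner product. The adjacency matrix $A=\sum_j\theta_jE_j$ sums a function over the neighbours of each vertex.

Fix a vertex $x_0$, and let $E_i^*$ be the projector onto the functions supported at distance $i$ from $x_0$. The dual adjacency matrix $A^*=\sum_i\theta_i^*E_i^*$ is the diagonal matrix with entries $|X|(E_1)_{x_0x}$. The \textit{Terwilliger algebra} $\T$ is generated by $A$ and $A^*$. The $Q$-polynomial property gives \cite[Lemma 3.2]{Ter92}
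\begin{equation}
E_hA^*E_j=0\qquad\text{if } |h-j|>1. \label{Qpoly}
\end{equation}
For an irreducible submodule $\M\subseteq V$, the \textit{endpoint} $r$ is the least $i$ with $E_i^*\M\neq0$, and the \textit{dual endpoint} $t$ is the least $j$ with $E_j\M\neq0$. The \textit{diameter} $d$ is one less than the number of $i$ with $E_i^*\M\neq0$.

\section{Symplectic dual polar graphs}
\label{s3}

\subsection{The graphs and the group $H$}

Let $q$ be a prime power. We write $a\cdot b$ for the dot product on $\Fq^D$, and $U^\perp$ for the orthogonal space of a subspace $U\subseteq\Fq^D$ under this product. Equip $\Fq^D\oplus\Fq^D$ with the symplectic form
\[
\mathfrak{B}\big((a,b),(a',b')\big)=a\cdot b'-a'\cdot b .
\]
The vertices of the graph $[C_D(q)]$ are the $D$-dimensional subspaces on which $\mathfrak{B}$ vanishes, and their distance is $\dist(x,y)=D-\dim(x\cap y)$. The graph is distance-regular and $Q$-polynomial, with (see \cite[Section 9.4]{BCN} and \cite{Wor})
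\begin{align}
\theta_j&=\frac{q^{D+1-j}-q^j}{q-1}-1, \label{theta}\\
\theta_i^*&=-\frac{q(q^{D-1}+1)}{q-1}+\frac{q(q^{D-1}+1)(q^D+1)}{2(q-1)}\,q^{-i}. \label{thetastar}
\end{align}
We take $x_0=\Fq^D\oplus0$ and identify it with $\Fq^D$.

Let $\Sym_D$ be the space of symmetric $D\times D$ matrices over $\Fq$. For $F\in\Sym_D$, the map
\[
h_F(a,b)=(a+Fb,\,b)
\]
preserves $\mathfrak{B}$ and fixes $x_0$. These maps form an abelian group $H$, which we identify with $(\Sym_D,+)$. Its action on $V$ commutes with $A$ and $A^*$.

\subsection{The distance formula}

For a subspace $U\subseteq\Fq^D$ and $F\in\Sym_D$, define the vertex
\[
x(U,F)=h_F(U\oplus U^\perp)=\{(a,b):\ b\in U^\perp,\ a-Fb\in U\}.
\]
We denote by $F|_Y$ the restriction of the bilinear form $(b,b')\mapsto Fb\cdot b'$ to a subspace $Y$. Describing a maximal isotropic subspace by a subspace and a symmetric form is a classical device. What we need is the distance in these coordinates.

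\begin{lemma}
\label{lem:dist}
Every vertex is of the form $x(U,F)$, and
\begin{equation}
\begin{split}
\dist\big(x(U,F),x(U',F')\big)={}&\dim(U+U')-\dim(U\cap U')\\
&+\rank\,(F-F')|_{(U+U')^\perp}.
\end{split}
\label{dist}
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be a vertex and $U=x\cap x_0$. The projection $(a,b)\mapsto b$ on $x$ has kernel $U$. Its image lies in $U^\perp$ by isotropy, and equals $U^\perp$ by dimension. For $(a,b),(a',b')\in x$, the number $a\cdot b'=a'\cdot b$ depends on neither $a'$ nor $a$, so it defines a symmetric bilinear form on $U^\perp$. Extend this form to some $F\in\Sym_D$. Then $a-Fb\in U^{\perp\perp}=U$ for all $(a,b)\in x$, and hence $x=x(U,F)$.

Now apply the same projection to $x(U,F)\cap x(U',F')$. The kernel is $U\cap U'$. The image consists of the $b\in U^\perp\cap U'^\perp$ for which $Fb+U$ meets $F'b+U'$, that is,
\[
\{b\in(U+U')^\perp:\ (F-F')b\in U+U'\}.
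\]
This is the radical of $(F-F')|_{(U+U')^\perp}$, whose dimension is $D-\dim(U+U')$ minus the rank of that form. Adding the dimensions of the kernel and the image gives \eqref{dist}.
\end{proof}

From now on, $i$ stands for $D-\dim U$. By \eqref{dist}, the vertex $x(U,F)$ is at distance $i$ from $x_0=x(\Fq^D,0)$.

Setting \eqref{dist} equal to $0$ shows that the vertices $x(U,0)$ represent the orbits of $H$, once each. The stabilizer of $x(U,0)$ is
\[
H_U=\{F\in\Sym_D:\ F|_{U^\perp}=0\},
\]
and its orbit has $q^{i(i+1)/2}$ elements, one for each symmetric bilinear form on $U^\perp$.

Say that $U'$ \textit{covers} $U$ if $U$ is a hyperplane of $U'$. Setting \eqref{dist} equal to $1$ lists the neighbours of $x(U,0)$:
\begin{itemize}
\item[(a)] for each $U'$ covering $U$, the single vertex $x(U',0)$;
\item[(b)] for each $U'$ covered by $U$, the vertices $x(U',F)$ with $F\in H_U$, of which there are $|H_U|/|H_{U'}|=q^{i+1}$;
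\item[(c)] the vertices $x(U,F)$ such that $F|_{U^\perp}$ has rank one.
\end{itemize}

\section{Quadratic forms and the eigenspaces of $H$}
\label{s4}

Fix a nontrivial additive character $\psi$ of $\Fq$. For a quadratic form $S(v)=\sum_{j\leq l}s_{jl}v_jv_l$ on $\Fq^D$ and $F\in\Sym_D$, put
\[
\langle S,F\rangle=\sum_{j\leq l}s_{jl}F_{jl},\qquad \chi_S(F)=\psi(\langle S,F\rangle).
\]
This pairing is perfect, so the $\chi_S$ are the characters of $H$, each occurring once. Note that $\langle S,vv^t\rangle=S(v)$. We obtain a decomposition into $\T$-submodules,
\[
V=\bigoplus_S W(S),\qquad W(S)=\{f\in V:\ f(h_Fx)=\chi_S(F)f(x)\text{ for all }F,x\}.
\]
Define the subspace
\[
\ker S=\{u:\ S(w+u)=S(w)\text{ for all }w\},
\]
and set $N=\dim\ker S$ and $k=\rank S=D-N$. Let $V_{L_N(q)}$ be the space of complex functions on the set of subspaces of $\ker S$.

\begin{proposition}
\label{prop:phi}
The character $\chi_S$ is trivial on $H_U$ if and only if $U\subseteq\ker S$. Every $f\in W(S)$ vanishes at $x(U,0)$ when $U\not\subseteq\ker S$, and the formula
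\begin{equation}
(\phi f)(U)=q^{i(i+1)/4}f\big(x(U,0)\big),\qquad U\subseteq\ker S, \label{phi}
\end{equation}
defines a unitary isomorphism $\phi:W(S)\to V_{L_N(q)}$.
\end{proposition}

\begin{proof}
In a basis of $\Fq^D$ extending one of $U$, one sees that $H_U$ is spanned by the matrices $uu^t$ and $uw^t+wu^t$ with $u\in U$ and $w\in\Fq^D$. Equivalently, it is spanned by the matrices $(w+u)(w+u)^t-ww^t$, whose pairing with $S$ is $S(w+u)-S(w)$. Since $H_U$ is an $\Fq$-subspace, $\chi_S$ is trivial on it exactly when $\langle S,\cdot\rangle$ vanishes on it. This proves the first claim.

A function in $W(S)$ is determined by its values at the representatives $x(U,0)$. Such a value is arbitrary if $\chi_S$ is trivial on the stabilizer $H_U$, and is zero otherwise. Finally, $|f|$ is constant on the orbit of $x(U,0)$, which has size $q^{i(i+1)/2}$, so $\phi$ is unitary.
\end{proof}

We recall two classical facts, valid in every characteristic (see \cite[Section 2]{Sch}). First, there are independent linear forms $y_1,\dots,y_k$, with common kernel $\ker S$, such that
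\begin{equation}
S=y_1y_2+\dots+y_{2s-1}y_{2s}+S_0(y_{2s+1},\dots,y_{2s+m}),\qquad k=2s+m, \label{witt}
\end{equation}
where $m\in\{0,1,2\}$ and the quadratic form $S_0$ on $\Fq^m$ vanishes only at the origin. The \textit{type} $\epsilon=1-m$ depends only on $S$. It is $0$ for odd $k$ and $\pm1$ for even $k$, and the zero form has type $1$. Second, the number of quadratic forms on $\Fq^D$ of rank $k$ and type $\epsilon$ is given by
\begin{align}
\mu(2n+1,0)&=\prod_{j=1}^{n}\frac{q^{2j}}{q^{2j}-1}\prod_{j=0}^{2n}(q^{D-j}-1), \label{muodd}\\
\mu(2n,\pm1)&=\frac{q^n\pm1}{2q^n}\prod_{j=1}^{n}\frac{q^{2j}}{q^{2j}-1}\prod_{j=0}^{2n-1}(q^{D-j}-1). \label{mueven}
\end{align}

\begin{remark}
For an odd prime $q$ and $\psi(a)=\exp(2\pi\sqrt{-1}\,a/q)$, these objects are those of \cite{BCV}. Identify a symmetric matrix $S$ with the form $v^tSv$. Then $\langle S,F\rangle=\tr(SF)$, and $\ker S$ is the kernel of the matrix. For even $k$, formula \eqref{witt} shows that $\epsilon=1$ exactly when $(-1)^{k/2}$ times the determinant of the nondegenerate part of $S$ is a square. Each basis vector of $W(S)$ used in \cite{BCV} is supported on one orbit and takes the value $q^{-i(i+1)/4}$ at its representative $x(U,0)$, so the two maps $\phi$ agree.

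For $q=2$, the number $\tr(SF)$ depends only on the diagonal of $S$. Symmetric matrices then fail to label the characters of $H$ when $D\geq2$, and the statements of \cite{BCV} have to be read with quadratic forms, as here.
\end{remark}

\section{The subspace lattice and $U_{\sqrt q}(sl_2)$}
\label{s5}

The matrices $L$, $R=L^t$ and $K$ act on $g\in V_{L_N(q)}$ by
\begin{gather*}
(Lg)(U)=\sum_{U'\text{ covers }U}g(U'),\qquad (Rg)(U)=\sum_{U\text{ covers }U'}g(U'),\\
(Kg)(U)=q^{N/2-\dim U}g(U),
\end{gather*}
where $U$ and $U'$ are subspaces of $\ker S$. We call \textit{level} $j$ the space of functions supported on the subspaces of dimension $j$, and we write $[n]=(q^n-1)/(q-1)$ for $n\in\mathbb{Z}$.

Two distinct subspaces of the same dimension are covered by a common subspace exactly when they cover a common subspace, and both are then unique. Hence
\begin{equation}
LR-RL=[N-j]-[j]\qquad\text{on level } j. \label{comm}
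\end{equation}
With $\hat L=q^{(1-N)/4}L$ and $\hat R=q^{(1-N)/4}R$, this reads $[\hat L,\hat R]=(K-K^{-1})/(q^{1/2}-q^{-1/2})$. Also $K\hat L=q\hat LK$ and $K\hat R=q^{-1}\hat RK$, so $V_{L_N(q)}$ is a $U_{\sqrt q}(sl_2)$-module. Its decomposition is well known \cite{Ter90,Wat}, and we include the usual argument.

\begin{proposition}
\label{prop:chains}
The module $V_{L_N(q)}$ is a direct sum of irreducible submodules of the following form. For some $0\leq\nu\leq N/2$ and $\ell=N-2\nu$, there is a basis $u_0,\dots,u_\ell$, with $u_n$ in level $\nu+n$, such that
\begin{equation}
Ru_n=u_{n+1},\qquad Lu_n=q^\nu[n][\ell-n+1]\,u_{n-1}, \label{chain}
\end{equation}
where $u_{-1}=u_{\ell+1}=0$. The number of summands with a given $\nu$ is
\[
\mult(\nu,N)=\binom{N}{\nu}_q-\binom{N}{\nu-1}_q ,
\]
where $\binom{N}{\nu}_q$ is the Gaussian binomial coefficient and $\binom{N}{-1}_q=0$.
\end{proposition}

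\begin{proof}
In a nonzero submodule, take $u_0\neq0$ in the lowest level $\nu$ that occurs, and put $u_n=R^nu_0$ and $\ell=N-2\nu$. Then $Lu_0=0$, and summing \eqref{comm} gives $Lu_n=c_nu_{n-1}$ with $c_n=q^\nu[n][\ell-n+1]$. Since $\|u_n\|^2=c_n\|u_{n-1}\|^2$, we have $\ell\geq0$, and $u_n\neq0$ exactly for $n\leq\ell$. The span of the $u_n$ is irreducible, because $K$ separates these vectors and $L$ and $R$ connect them. Its orthogonal complement is a submodule, so we may repeat the construction there. Comparing dimensions in level $\nu\leq N/2$ gives $\binom{N}{\nu}_q=\sum_{\nu'\leq\nu}\mult(\nu',N)$.
\end{proof}

\section{The irreducible $\T$-modules}
\label{s6}

\subsection{The action of $A$ and $A^*$ on $W(S)$}

We can now prove \cite[Theorem 7.1]{BCV}, for every prime power.

\begin{theorem}
\label{main}
Let $A$ and $A^*$ be the adjacency and dual adjacency matrices of $[C_D(q)]$, with $q$ a prime power. Let $S$ be a quadratic form on $\Fq^D$ of type $\epsilon$, let $N=\dim\ker S$, and let $\phi:W(S)\to V_{L_N(q)}$ be the isomorphism \eqref{phi}. Then
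\begin{align}
\phi A\phi^{-1}&=\epsilon q^{D/2}K-1+q^{D/2}K^{1/2}\big(q^{-1/4}\hat L+q^{1/4}\hat R\big), \label{A}\\
\phi A^*\phi^{-1}&=-\frac{q(q^{D-1}+1)}{q-1}+\frac{q(q^{D-1}+1)(q^D+1)}{2(q-1)}\,q^{-D+N/2}K^{-1}. \label{Astar}
\end{align}
\end{theorem}

\begin{proof}
Let $U\subseteq\ker S$. The vertex $x(U,0)$ is at distance $i$ from $x_0$, and the entry of $q^{D-N/2}K$ at $U$ is $q^i$. Thus \eqref{Astar} is a restatement of \eqref{thetastar}.

Take $f\in W(S)$ and put $g(U')=f(x(U',0))$, so that $f(x(U',F))=\chi_S(F)g(U')$. We sum $f$ over the neighbours of $x(U,0)$ listed in Section \ref{s3}. Those in (a) contribute $(Lg)(U)$, since $g(U')=0$ when $U'\not\subseteq\ker S$. Those in (b) contribute $q^{i+1}(Rg)(U)$, since $\chi_S$ is trivial on $H_U$.

For (c), note that $\Fq^D/U$ is the dual space of $U^\perp$. The symmetric forms of rank one on $U^\perp$ are therefore the restrictions of $c\,vv^t$ with $c\neq0$ and $0\neq v\in\Fq^D/U$, and each arises from $q-1$ pairs $(c,v)$. The contribution of (c) is thus $(\sigma-1)g(U)$, where
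\[
\sigma=\frac1{q-1}\sum_{c\neq0}\ \sum_{v\in\Fq^D/U}\psi\big(cS(v)\big)
\]
and the $-1$ removes the term $v=0$. Complete the forms $y_1,\dots,y_k$ of \eqref{witt} to coordinates on $\Fq^D/U$. Each of the $s$ products in \eqref{witt} gives a factor $\sum_{y,y'}\psi(cyy')=q$, and so does each of the $i-k$ added coordinates. For $z\in\Fq^m$, the sum $\sum_{c\neq0}\psi(cS_0(z))$ is $q-1$ if $z=0$ and $-1$ otherwise. Since $1-[m]$ equals $1,0,-q$ for $m=0,1,2$, we get
\[
\sigma=q^{s+i-k}\,(1-[m])=q^{s+i-k}\,\epsilon q^{m/2}=\epsilon q^{i-k/2}.
\]

Add the three contributions and multiply by $q^{i(i+1)/4}$. The subspaces in (a) and (b) have codimensions $i-1$ and $i+1$ in $\Fq^D$, so \eqref{phi} gives
\begin{equation}
\begin{split}
(\phi Af)(U)={}&(\epsilon q^{i-k/2}-1)(\phi f)(U)\\
&+q^{i/2}(L\phi f)(U)+q^{(i+1)/2}(R\phi f)(U).
\end{split}
\label{Aentries}
\end{equation}
Replacing $q^i$ by $q^{D-N/2}K$ and $k$ by $D-N$ yields \eqref{A}.
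\end{proof}

\begin{corollary}
\label{cor}
The irreducible $\T$-submodules of $W(S)$ are exactly the spaces $\phi^{-1}(\mathcal I)$, where $\mathcal I$ is an irreducible $U_{\sqrt q}(sl_2)$-submodule of $V_{L_N(q)}$.
\end{corollary}

\begin{proof}
By \eqref{Astar}, the matrices $\phi A^*\phi^{-1}$ and $K$ generate the same algebra. It contains $K^{\pm1/2}$ and the projectors onto the levels. These projectors extract $K^{1/2}L$ and $K^{1/2}R$ from \eqref{A}. Hence $\phi A\phi^{-1}$ and $\phi A^*\phi^{-1}$ generate the same algebra as $K$, $L$ and $R$.
\end{proof}

Let $\mathcal I$ be one of the summands in Proposition \ref{prop:chains}. We say that $\M=\phi^{-1}(\mathcal I)$ has \textit{class} $(\ell,k,\epsilon)$. The vector $\phi^{-1}(u_n)$ is supported at distance $D-\nu-n$ from $x_0$, so $\M$ has
\begin{equation}
r=k+\nu=\frac{D+k-\ell}{2},\qquad d=\ell . \label{rd}
\end{equation}
Summing the diagonal coefficients in \eqref{Aentries} over $r\leq i\leq r+\ell$ gives
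\begin{equation}
\tr\big((A+1)|_{\M}\big)=\epsilon\,q^{(D-\ell)/2}\,[\ell+1]. \label{trace}
\end{equation}
The multiplicities of \cite[Theorem 7.2]{BCV} follow.

\begin{theorem}
\label{thm:mult}
Every irreducible $\T$-submodule of $V$ is isomorphic to one of the modules $\M$, and two of these are isomorphic if and only if they have the same class. The classes that occur are the $(\ell,k,\epsilon)$ such that $\ell,k\geq0$, the number $D-k-\ell$ is even and nonnegative, and $\epsilon$ is a possible type in rank $k$. Their multiplicities in $V$ are
\[
M_{\ell,k,\epsilon}=\mult\Big(\frac{D-k-\ell}{2},\,D-k\Big)\,\mu(k,\epsilon),
\]
with $\mu$ given by \eqref{muodd} and \eqref{mueven}.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:chains} and Corollary \ref{cor}, $V$ is a direct sum of irreducible modules $\M$. By Theorem \ref{main} and \eqref{chain}, the matrices of $A$ and $A^*$ in the basis $\phi^{-1}(u_n)$ depend only on the class. Conversely, the isomorphism invariants \eqref{rd} and \eqref{trace} determine the class. Each of the $\mu(k,\epsilon)$ forms $S$ of rank $k$ and type $\epsilon$ supplies $\mult(\nu,D-k)$ summands with $\ell=D-k-2\nu$.
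\end{proof}

\subsection{The parameters $(r,t,d)$}

The trace \eqref{trace} also gives the dual endpoint.

\begin{proposition}
\label{prop:rtd}
A module of class $(\ell,k,\epsilon)$ has
\[
(r,t,d)=\Big(\frac{D+k-\ell}{2},\ \frac{D-\ell+1-\epsilon}{2},\ \ell\Big).
\]
\end{proposition}

\begin{proof}
Only $t$ remains to be found. On $\M$, the diagonalizable matrix $A$ is tridiagonal with nonzero entries next to the diagonal, so it has $\ell+1$ distinct eigenvalues. If $E_j\M=0$, then $\sum_{h<j}E_h\M$ is a submodule by \eqref{Qpoly}, and so equals $0$ or $\M$. The eigenvalues on $\M$ are therefore $\theta_t,\dots,\theta_{t+\ell}$. Summing \eqref{theta}, comparing with \eqref{trace} and dividing by $[\ell+1]$, we find
\[
q^{D+1-\ell-t}-q^t=\epsilon\,(q-1)\,q^{(D-\ell)/2}.
\]
The left side is strictly decreasing in $t$. The value $t=(D-\ell+1-\epsilon)/2$ is a solution, because $q^{(1+\epsilon)/2}-q^{(1-\epsilon)/2}=\epsilon(q-1)$ for $\epsilon\in\{-1,0,1\}$.
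\end{proof}

As a check in even characteristic, take $D=3$ and $q=2$. Theorem \ref{thm:mult} and Proposition \ref{prop:rtd} give the following modules.
\begin{center}
\begin{tabular}{c|ccccccc}
$k$ & 0 & 0 & 1 & 1 & 2 & 2 & 3\\
$\epsilon$ & 1 & 1 & 0 & 0 & 1 & $-1$ & 0\\ \hline
$r$ & 0 & 1 & 1 & 2 & 2 & 2 & 3\\
$t$ & 0 & 1 & 1 & 2 & 1 & 2 & 2\\
$d$ & 3 & 1 & 2 & 0 & 1 & 1 & 0\\ \hline
multiplicity & 1 & 6 & 7 & 14 & 21 & 7 & 28
\end{tabular}
\end{center}
Each contributes the eigenvalues $\theta_t,\dots,\theta_{t+d}$. Together they give the known spectrum $14^1\,5^{35}\,(-1)^{84}\,(-7)^{15}$ of $[C_3(2)]$.

\section{Concluding remarks}

The decomposition of \cite{BCV} has been recovered, for every prime power $q$, from the distance formula \eqref{dist}. The two parts of that formula account for the two parts of \eqref{A}. The distance between $U$ and $U'$ in the subspace lattice produces $\hat L$ and $\hat R$, and the rank produces the loops. The loop weight $\epsilon q^{i-k/2}-1$ is a known eigenvalue of the association scheme of symmetric bilinear forms \cite{Sch}, and it is the only character sum that has to be evaluated.

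We have treated only the symplectic graphs. For the other dual polar graphs in which the unipotent radical of a vertex stabilizer is abelian, it would be natural to repeat the argument with alternating or Hermitian matrices in place of symmetric ones. A nonabelian radical would require representations of dimension greater than one.

\begin{thebibliography}{99}

\bibitem{BCV}
P.-A. Bernard, N. Cramp\'e and L. Vinet.
\newblock The Terwilliger algebra of symplectic dual polar graphs, the subspace lattices and $U_q(sl_2)$.
\newblock arXiv:2108.13819, 2021.

\bibitem{BPV}
P.-A. Bernard, \'E. Poliquin and L. Vinet.
\newblock A tale of two $q$-deformations: connecting dual polar spaces and weighted hypercubes.
\newblock arXiv:2409.11243, 2024.

\bibitem{BCN}
A. E. Brouwer, A. M. Cohen and A. Neumaier.
\newblock {\em Distance-Regular Graphs}.
\newblock Springer-Verlag, Berlin, 1989.

\bibitem{GS}
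S. Ghosh and M. K. Srinivasan.
\newblock A $q$-analog of the adjacency matrix of the $n$-cube.
\newblock {\em Algebraic Combinatorics}, 6:707--725, 2023.

\bibitem{Sch}
K.-U. Schmidt.
\newblock Quadratic and symmetric bilinear forms over finite fields and their association schemes.
\newblock {\em Algebraic Combinatorics}, 3:161--189, 2020. arXiv:1803.04274.

\bibitem{Sta81}
D. Stanton.
\newblock Three addition theorems for some $q$-Krawtchouk polynomials.
\newblock {\em Geometriae Dedicata}, 10:403--425, 1981.

\bibitem{Ter90}
P. Terwilliger.
\newblock The incidence algebra of a uniform poset.
\newblock In {\em Coding Theory and Design Theory}, pages 193--212. Springer, 1990.

\bibitem{Ter92}
P. Terwilliger.
\newblock The subconstituent algebra of an association scheme (Part I).
\newblock {\em Journal of Algebraic Combinatorics}, 1:363--388, 1992.

\bibitem{Ter22}
P. Terwilliger.
\newblock A $Q$-polynomial structure associated with the projective geometry $L_N(q)$.
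\newblock arXiv:2208.13098, 2022.

\bibitem{Ter24}
P. Terwilliger.
\newblock The nucleus of a $Q$-polynomial distance-regular graph.
\newblock arXiv:2408.11282, 2024.

\bibitem{Wat}
Y. Watanabe.
\newblock An algebra associated with a subspace lattice over a finite field and its relation to the quantum affine algebra $U_q(\widehat{sl}_2)$.
\newblock {\em Journal of Algebra}, 489:475--505, 2017.

\bibitem{Wor}
C. Worawannotai.
\newblock Dual polar graphs, the quantum algebra $U_q(sl_2)$, and Leonard systems of dual $q$-Krawtchouk type.
\newblock {\em Linear Algebra and its Applications}, 438:443--497, 2013.

\end{thebibliography}
\end{document}
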